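\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=28mm]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbb E}
\newcommand\dd{\,\mathrm d}
\newcommand\DM{\mathrm{DM}}
\newcommand\LL{\mathcal L}
\let\epsilon\varepsilon

\title{All the limit laws of anticipated rejection,\\ and their local versions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cost of an anticipated rejection algorithm is a sum of independent
variables, stopped at the first one that reaches a threshold. Bacher and
Sportiello found its limit law when the variables have a power tail. We
determine all the limit laws and their domains of attraction, with no
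assumption on the tail and for arbitrary affine normalizations. Besides the
exponential and Darling--Mandelbrot laws there is exactly one more family,
which has two parameters. For aperiodic integer costs, in a class containing
all power tails, we prove convergence in total variation. For power tails we
also find exactly when a local limit theorem holds, with a relative error that
is uniform over the whole right tail.
\end{abstract}

\section{Introduction}

A randomized procedure may fail at any moment, and is started afresh each time
it does. We wait for a run that lasts at least $t$ units of time. Which
distributions can describe the total time $Y_t$ lost in failed runs when $t$ is
large, and which procedures lead to each of them?

In random sampling this scheme is called \emph{anticipated rejection}. Its
prototype is the algorithm of \citet{barcucci} for Motzkin prefixes, whose
limit law was computed by \citet{louchard}. \citet{bs} treated every procedure
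whose survival probability is equivalent to $c\,x^{-\alpha}$. Their main
theorem states that $Y_t$, suitably scaled, is asymptotically exponential if
$\alpha\ge1$. If $0<\alpha<1$, it states that $Y_t/t$ tends to the
\emph{Darling--Mandelbrot law} $\DM(\alpha)$ \citep{darling,lew}, with Laplace
transform
\begin{equation}\label{dm}
\Bigl(1+\alpha\int_0^1(1-e^{-zx})\,x^{-\alpha-1}\dd x\Bigr)^{-1}.
\end{equation}

The variable $Y_t$ is also the starting time of the first long interval of a
renewal process, and more is known under that name. The case of a regularly
varying tail goes back to \citet{lamperti}. Shock models give exponential
limits for finite means \citep{shanthikumar} and limit theorems under regular
variation \citep{anderson}. Converse theorems for related quantities, with a
prescribed normalization, include the Dynkin--Lamperti theorem
\citep[Section~8.6]{bgt} and the results of \citet{km}. More recently,
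\citet{wg} studied a random walk model in which the law of a run depends on
the threshold.

Our main result answers the opening question completely. Neither the tail nor
the normalization is prescribed. The list of limits turns out to contain one
further family, which we call the \emph{lacunary laws} $\LL(r,b)$, with
$1<r<b\le\infty$. Their Laplace transforms are
\begin{equation}\label{lac}
\Bigl(1+(r-1)\sum_{j\ge0}r^j\bigl(1-e^{-zb^{-j}}\bigr)\Bigr)^{-1}.
\end{equation}
For $b=\infty$ only the term $j=0$ remains, and the law is geometric. Moreover,
the exponential law attracts some distributions with extremely heavy tails. To
our knowledge, the classification and the descriptions of the exponential and
lacunary domains are new. The situation resembles that of residual lifetimes,
where \citet{bdh} found discrete limit laws next to the continuous ones. Like
them, we obtain a functional equation from the convergence of types.

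We then strengthen the mode of convergence. For $n<t$, estimating
$\PP(Y_t=n)$ is the problem solved by strong renewal theorems
\citep{gl,cd,kt}. For fixed $t$ and $n\to\infty$, it belongs to
Cram\'er--Lundberg theory \citep{asmussen}, of which \citet{bg} give uniform
versions under moment assumptions. We prove a single estimate that holds from
the typical values of $Y_t$ out to infinity and needs no finite mean.

Section~\ref{sec:tsp} contains the classification. Section~\ref{sec:dens}
deals with moments, rates of convergence and local estimates.
Section~\ref{sec:appl} returns to sampling algorithms.

\section{Limit laws of the threshold sum process}\label{sec:tsp}

Let $X,X_0,X_1,\dots$ be i.i.d.\ variables in $[0,\infty)$ with unbounded
support. Following \citet{bs}, the \emph{threshold sum process} is
\[Y_t=X_0+\dots+X_{I(t)-1},\qquad I(t)=\min\{i:X_i\ge t\}.\]
We use the functions
\[F(t)=\PP(X\ge t),\qquad m(t)=\int_0^tF(x)\dd x,\qquad
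F^*(t)=F(t)-\max_{x\ge t}\PP(X=x).\]
Thus $F^*$ is the tail with its largest atom removed. The function $F$ is
positive and left-continuous, $F(t+)=\PP(X>t)$, and $tF(t)\le m(t)$. The letter
$C$ denotes positive constants that may change from line to line.

\begin{theorem}\label{thm:main}
There exist $\tau(t)>0$ and $\sigma(t)\in\mathbb R$ such that
$(Y_t-\sigma(t))/\tau(t)$ has a nondegenerate limit in distribution as
$t\to\infty$ if and only if one of the three conditions below holds. In each
case one may take $\sigma=0$.
\begin{itemize}
\item[\rm(E)] $tF^*(t)/m(t)\to0$. The limit is exponential with mean $1$ for
$\tau(t)=m(y_t)/F(t)$, where $y_t=\sup\{x:F(x)\ge2F(t)\}$.
\item[\rm(D)] $F$ is regularly varying with index $-\alpha$, where
$0<\alpha<1$. The limit is $\DM(\alpha)$ for $\tau(t)=t$.
\item[\rm(L)] There are $1<r<b\le\infty$ and an increasing sequence of positive
numbers $x_k\to\infty$ with
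\[\frac{x_{k+1}}{x_k}\to b,\qquad\frac{F(x_k)}{F(x_{k+1})}\to r,\qquad
\frac{F(x_k+)}{F(x_{k+1})}\to1.\]
The limit is $\LL(r,b)$ for $\tau(t)=x_k$, where $x_k<t\le x_{k+1}$.
\end{itemize}
\end{theorem}

Some comments come before the proof. Condition (E) is implied by the classical
condition of relative stability,
\begin{equation}\tag{E$_0$}
tF(t)/m(t)\to0.
\end{equation}
Under (E$_0$) we may take $\tau(t)=m(t)/F(t)$, because
$0\le m(t)-m(y_t)\le2tF(t)$. This covers all distributions with finite mean. It
also covers $F(x)\sim c/x$, for which $\tau(t)\sim t\log t$. Hence
Theorem~\ref{thm:main} contains the three cases of \citet[Theorem~1]{bs}.

Condition (E) is strictly weaker than (E$_0$). If $X$ takes the values
$x_1<x_2<\cdots$ and $F(x_k)=1/k!$, then $F^*=o(F)$, so (E) holds however fast
$x_k$ grows. The basic example of (L) is $X=b^N$ with $\PP(N\ge k)=r^{-k}$.
Finally, if $F$ is slowly varying, then $F(t+)\sim F^*(t)\sim F(t)$ and
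$m(t)\sim tF(t)$. All three conditions fail, so no affine normalization gives a
nondegenerate limit.

\subsection{Profiles}

A \emph{profile} is a pair $(d,R)$, where $d\ge0$ and
$R:(0,\infty)\to[1,\infty)$ is nonincreasing, left-continuous, integrable near
$0$, and tends to $1$ at infinity. A variable $Z\ge0$ \emph{has profile}
$(d,R)$ if
\begin{equation}\label{profile}
\frac1{z\,\EE e^{-zZ}}=d+\int_0^\infty e^{-zx}R(x)\dd x\qquad(z>0).
\end{equation}
The profile and the law determine each other, and $cZ$ has profile
$(cd,R(\cdot/c))$. By \eqref{profile}, $\EE e^{-zZ}\ge1/(Cz)$ for large $z$, so
the support of $Z$ starts at $0$. In particular, $Z$ is degenerate only if
$Z=0$, which corresponds to the \emph{trivial} profile $(0,1)$.

Summing over the values of $I(t)$ gives
\begin{equation}\label{geom}
\EE e^{-zY_t}=\frac{F(t)}{1-\EE[e^{-zX};X<t]}.
\end{equation}
The denominator equals $F(t)+z\int_0^te^{-zx}(F(x)-F(t))\dd x$. Writing
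$\tau=\tau(t)$, we see that $Y_t/\tau$ has profile $(0,R_t)$, where
\[R_t(x)=\max\bigl(F(\tau x)/F(t),\,1\bigr).\]
The exponential law has profile $(1,1)$, and $\DM(\alpha)$ has profile
$(0,\max(x^{-\alpha},1))$. For $\LL(r,b)$ we have $d=0$, $R=1$ on $(1,\infty)$
and $R=r^{j+1}$ on $(b^{-j-1},b^{-j}]$ for $j\ge0$. When $b=\infty$ this means
$R=r$ on $(0,1]$.

\begin{lemma}\label{lem:cont}
If $Z_n$ has profile $(0,R_n)$ and tends in distribution to $Z$, then $Z$ has a
profile $(d,R)$. Moreover, $R_n\to R$ at the continuity points of $R$, and
$\int_0^xR_n\to d+\int_0^xR$ for all $x>0$.
\end{lemma}

\begin{proof}
The Laplace transforms of the measures $R_n(x)\dd x$ converge to
$1/(z\EE e^{-zZ})$. By the extended continuity theorem
\citep[XIII.1]{feller}, this is the transform of a measure on $[0,\infty)$,
whose distribution function $\Lambda$ is the limit of $\int_0^xR_n$ at its
continuity points. These primitives are concave. Therefore $\Lambda$ is concave
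and continuous on $(0,\infty)$, and $R_n$ converges to the left derivative $R$
of $\Lambda$ wherever $R$ is continuous. With $d=\Lambda(0+)$ we obtain
\eqref{profile}. Multiplying it by $z$ and letting $z\to0$ gives $R(\infty)=1$.
\end{proof}

This lemma lets us dispense with centering. Suppose that $(Y_t-\sigma)/\tau$
tends to a nondegenerate $Z$. The ratio $\sigma/\tau$ cannot tend to $-\infty$
along a sequence, since $Y_t\ge0$. If it tended to $+\infty$ along a sequence,
then $Y_t/\sigma$ would tend to the constant $1$, which has no profile. If
$\ell$ is a finite limit point, then $Z+\ell$ has a profile, so $-\ell$ is the
left end of the support of $Z$. Hence $\sigma/\tau$ converges, and $Y_t/\tau$
has a nondegenerate limit.

\subsection{The possible limits}

In this subsection we assume that $Y_t/\tau(t)$ tends to a variable $Y$ with
nontrivial profile $(d,R)$. Call $\rho\in(1,\infty)$ \emph{admissible} if
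$F(s_n)/F(t_n)\to\rho$ for some sequences $s_n$ and $t_n\to\infty$. If $R$ is
continuous at $u$ and $R(u)>1$, then $R(u)$ is admissible: take
$s_n=u\tau(t_n)$.

\begin{lemma}\label{lem:lower}
If $\rho$ is admissible, the profile $(d/\rho,\max(R/\rho,1))$ is either
trivial or equal to $(cd,R(\cdot/c))$ for some $c>0$.
\end{lemma}

\begin{proof}
Put $\rho_n=F(s_n)/F(t_n)$. For large $n$, the variable $Y_{s_n}/\tau(t_n)$ has
profile $(0,\max(R_{t_n}/\rho_n,1))$. The difference between this function and
$R_{t_n}/\rho_n$ lies in $[0,1]$ and converges almost everywhere. By
\eqref{profile}, dominated convergence and the continuity theorem,
$Y_{s_n}/\tau(t_n)$ tends to a variable $Y'$ with the profile in the statement.
Since $F(s_n)\to0$, we have $s_n\to\infty$, so $Y_{s_n}/\tau(s_n)$ tends to
$Y$. If $Y'$ is nondegenerate, the convergence of types theorem shows that it
has the law of $cY$ for some $c>0$.
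\end{proof}

\begin{proposition}\label{prop:types}
Up to a scale factor, the law of $Y$ is exponential, $\DM(\alpha)$ with
$0<\alpha<1$, or $\LL(r,b)$ with $1<r<b\le\infty$.
\end{proposition}

\begin{proof}
If $R\equiv1$, then $Y$ is exponential. Otherwise, let
$\omega=\sup\{x:R(x)>1\}$ and let $U$ be the set of continuity points of $R$ in
$(0,\omega)$. We apply Lemma~\ref{lem:lower} with $\rho=R(u)$ for $u\in U$.

Suppose that the resulting profile is trivial for every $u\in U$. Then $d=0$
and $R$ is a constant $r>1$ on $(0,\omega)$. As $R(\infty)=1$, the number
$\omega$ is finite, and $Y/\omega$ has law $\LL(r,\infty)$.

Suppose now that, for some $u\in U$ and $c>0$,
\[d/R(u)=cd,\qquad\max\bigl(R(x)/R(u),1\bigr)=R(x/c)\quad(x>0).\]
The maximum equals $1$ for $x\ge u$, so $\omega$ is finite. Rescale so that
$\omega=1$. Using left-continuity at $x=1$, the second identity gives
\begin{equation}\label{func}
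c=\sup\{x:R(x)>R(u)\}\le u<1,\qquad R(cx)=R(u)R(x)\quad(0<x\le1).
\end{equation}
Hence $R(c^k)=R(u)^kR(1)$. Since $xR(x)\le\int_0^xR\to0$ as $x\to0$, we get
$cR(u)<1$, which forces $d=0$. Also, $R$ is unbounded, so the trivial
alternative of Lemma~\ref{lem:lower} never occurs. Thus \eqref{func} and
$cR(u)<1$ hold for every $u\in U$, with $c$ depending on $u$. There are two
cases.

Assume first that $R(1)=r>1$. By \eqref{func}, $R\ge rR(u)$ on $(0,c]$ and
$R\le R(u)$ on $(c,\infty)$, so $R$ takes no value in $(R(u),rR(u))$. As
$u\uparrow1$ we have $R(u)\downarrow r$. Therefore $R$ takes no value in
$(r,r^2)$, and $R(u)=r$ for $u$ close to $1$. Fix such a $u$ and put $b=1/c$.
Then $r<b$, $R=r$ on $(1/b,1]$, and $R(x/b)=rR(x)$ on $(0,1]$. This is the
profile of $\LL(r,b)$.

Assume next that $R(1)=1$, and define $\alpha_u\in(0,1)$ by
$c^{-\alpha_u}=R(u)$. The monotone functions $R(x)$ and $x^{-\alpha_u}$ agree
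at the points $c^k$, $k\ge0$. So their ratio lies between $1/R(u)$ and $R(u)$
on $(0,1]$. Letting $u\uparrow1$ gives $R(x)=x^{-\alpha}$ on $(0,1]$, where
$\alpha$ is a limit point of $\alpha_u$. Finally, $\alpha>0$ because
$R\not\equiv1$, and $\alpha<1$ because $R$ is integrable near $0$.
\end{proof}

\subsection{The domains of attraction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:types}, it remains to show that each condition is
necessary and sufficient for convergence to the corresponding law.

\medskip\noindent\emph{A reformulation of} (E). Define
\[\eta(s)=\sup_{t\ge s}\frac{sF(t)}{m(s)}\Bigl(1-\frac{F(t)}{F(s)}\Bigr)
=\frac{sF(s)}{m(s)}\,\sup_{t\ge s}\theta_t(1-\theta_t),\]
where $\theta_t=\PP(X\ge t\mid X\ge s)$. Let $q=F^*(s)/F(s)$. The largest atom
of the conditional law has mass $1-q$ and lies either in $[s,t)$ or in
$[t,\infty)$. So $\theta_t(1-\theta_t)\le q$. Let $y$ be a median of the
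conditional law. The conditional probabilities of $X<y$ and of $X>y$ are at
most $1/2$, and one of them is at least $q/2$. Taking $t=y$ or $t\downarrow y$
gives $\sup_t\theta_t(1-\theta_t)\ge q/4$. Therefore (E) is equivalent to
$\eta(s)\to0$.

\medskip\noindent\emph{Sufficiency of} (E). Write $y=y_t$. We have $y\to\infty$
and $F(y)\ge2F(t)$, so that
\[y/\tau=yF(t)/m(y)\le2\eta(y)\to0.\]
Moreover $\int_0^{y/\tau}R_t=1$, and $R_t\le2$ on $(y/\tau,\infty)$. Fix $x>0$
and put $s=\tau x$, which exceeds $y$ for large $t$. If $s\ge t$, then
$R_t(x)=1$. Otherwise we use $m(s)\le m(y)+2sF(t)=(1+2x)\tau F(t)$ to get
\[1-\frac1{R_t(x)}\le\eta(s)\,\frac{m(s)}{sF(t)}\le\eta(s)\,\frac{1+2x}{x}\to0.\]
By dominated convergence on $(y/\tau,\infty)$, we obtain
$\int_0^\infty e^{-zx}R_t(x)\dd x\to1+1/z$, as required.

\medskip\noindent\emph{Necessity of} (E). Suppose that the limit has profile
$(1,1)$ and that $\eta\not\to0$. Both factors in the first expression for
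$\eta$ are at most $1$. So there are $\kappa>0$ and a sequence of pairs
$s\le t$ tending to infinity along which both factors are at least $\kappa$.
Since $sF(s)\le m(s)$, it follows that
\[1+\kappa\le R_t(s/\tau)=F(s)/F(t)\le1/\kappa.\]
By Lemma~\ref{lem:cont}, $R_t\to1$ pointwise, so $s/\tau\to0$. For every $x>0$,
\[\int_0^xR_t\le\frac{m(s)}{\tau F(t)}+\frac x\kappa
\le\frac s{\kappa\tau}+\frac x\kappa.\]
In the limit this gives $1+x\le x/\kappa$, which is false for small $x$.

\medskip\noindent\emph{Sufficiency of} (D). For $0<\beta<\alpha<\beta'<1$,
Potter's bounds \citep[Theorem~1.5.6]{bgt} give
\begin{equation}\label{potter}
C^{-1}(y/x)^\beta\le F(x)/F(y)\le C(y/x)^{\beta'}\qquad(1/\pi\le x\le y).
\end{equation}
Since $F\le1$, the upper bound extends to $0<x<1/\pi\le y$. Hence
$R_t(x)\le Cx^{-\beta'}$ on $(0,1]$. As $R_t(x)\to\max(x^{-\alpha},1)$,
dominated convergence in \eqref{profile} concludes.

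\medskip\noindent\emph{Necessity of} (D). Suppose that the limit is
$\DM(\alpha)$. Then $R_t(x)\to\max(x^{-\alpha},1)$, locally uniformly by
monotonicity. We first show that $F(x+)\sim F(x)$. If not, there are $\kappa>0$
and $s_n\to\infty$ with $F(s_n)\ge(1+\kappa)F(s_n+)$. Choose $t_n>s_n$ with
$F(t_n)\sim F(s_n+)$. For large $n$, the function $R_{t_n}$ takes no value in
$(1+\kappa/2,1+\kappa)$. Its limit does take such values, which is a
contradiction.

Given $s$, let $t=\sup\{x:F(x)\ge F(s)/2\}$. Then $F(t+)\le F(s)/2\le F(t)$, so
$R_t(s/\tau)=F(s)/F(t)\to2$ as $s\to\infty$. This forces
$s/\tau\to2^{-1/\alpha}$. For $0<x<1$ we conclude that
\[F(sx)/F(s)=R_t(xs/\tau)/R_t(s/\tau)\to x^{-\alpha}.\]

\medskip\noindent\emph{Sufficiency of} (L). We have $F(x)\sim F(x_{k+1})$
uniformly for $x\in(x_k,x_{k+1}]$. Thus $R_t$ tends to the function $R$ of
$\LL(r,b)$ away from its jumps. Put $\alpha=\log r/\log b\in[0,1)$ and fix
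$\beta'\in(\alpha,1)$. Since
\[\frac{\log(F(x_k)/F(x_{k+1}))}{\log(x_{k+1}/x_k)}\to\alpha,\]
we have $F(x_j)/F(x_k)\le C(x_k/x_j)^{\beta'}$ for all $j\le k$. If $x_j$ is
the first term of the sequence with $x_j\ge x$, then $F(x)\le CF(x_j)$. Hence
$R_t(x)\le C\max(x^{-\beta'},1)$, and dominated convergence applies. For later
use, note that when $b<\infty$ the ratios $x_{k+1}/x_k$ are bounded, and the
same comparison gives both bounds in \eqref{potter}.

\medskip\noindent\emph{Necessity of} (L). Suppose that the limit is $\LL(r,b)$.
No $\rho\in(1,r)$ is admissible. Indeed, $\max(R/\rho,1)$ takes the value
$r/\rho\in(1,r)$ and $R$ does not, so neither alternative of
Lemma~\ref{lem:lower} can hold. Define
\[x_0=1,\qquad x_{k+1}=\sup\bigl\{x:F(x)\ge F(x_k+)/\sqrt r\bigr\}.\]
Then $x_{k+1}>x_k$ and $F(x_{k+1}+)\le F(x_k+)/\sqrt r\le F(x_{k+1})$, so
$x_k\to\infty$. Consider the two ratios
\[F(x_k+)/F(x_{k+1})\in[1,\sqrt r],\qquad F(x_k+)/F(x_{k+1}+)\ge\sqrt r.\]
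Right limits of $F$ are approximated by values of $F$, so every limit point of
these ratios in $(1,\infty)$ is admissible. Hence the first ratio tends to $1$,
and the second has lower limit at least $r$. It follows that
$\rho_k=F(x_k)/F(x_{k+1})$ also has lower limit at least $r$.

Now take $t=x_{k+1}$. Uniformly on each of the following intervals, $R_t$ is
\[1+o(1)\ \text{ on }\Bigl(\frac{x_k}\tau,\infty\Bigr),\qquad
(1+o(1))\rho_k\ \text{ on }\Bigl(\frac{x_{k-1}}\tau,\frac{x_k}\tau\Bigr],\qquad
\ge r^2-o(1)\ \text{ on }\Bigl(0,\frac{x_{k-1}}\tau\Bigr].\]
For $x\in(1/b,1)$ we have $R_t(x)\to r$. So $x$ eventually lies in the second
interval, and $\rho_k\to r$. In the same way, each $x>1$ eventually lies in the
first interval, and each continuity point $x<1/b$ of $R$ in the third. Thus
$x_k/\tau\to1$ and $x_{k-1}/\tau\to1/b$, which proves (L).
\end{proof}

\section{Convergence to the limit densities}\label{sec:dens}

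We call $X$ \emph{regular} if it satisfies (E$_0$), (D), or (L) with
$b<\infty$. This includes all tails $F(x)\sim cx^{-a}$ with $a>0$. Under
(E$_0$) we set $\alpha=1$ and $\tau=m(t)/F(t)$. In the other two cases $\tau$
is as in Theorem~\ref{thm:main}, and under (L) we set $\alpha=\log r/\log b$.
In all three cases $t\le K\tau$ for some constant $K$ and all large $t$. We
write $Y$ for the limit of $Y_t/\tau$.

\subsection{Moments and speed of convergence}

Let $\Psi_t(z)=1/\EE e^{-zY_t/\tau}$ and $\Psi(z)=1/\EE e^{-zY}$. By
\eqref{geom} and the explicit limit transforms, these extend to entire
functions. For large $t$, both are strictly increasing on $\mathbb R$ and have
one real zero. We denote the zeros by $-\tau\gamma_t$ and $-a_0$. Thus
$\gamma_t>0$ is the Cram\'er exponent, defined by
\begin{equation}\label{cramer}
\EE[e^{\gamma_tX};X<t]=1.
\end{equation}

\begin{proposition}\label{prop:mom}
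If $X$ is regular, then $\Psi_t\to\Psi$ locally uniformly on $\mathbb C$.
Consequently $\tau\gamma_t\to a_0$, and all moments of $Y_t/\tau$ converge to
those of $Y$.
\end{proposition}

The convergence of moments is used by \citet{bs}, but it does not follow from
convergence in distribution alone.

\begin{proof}
We have $\Psi_t(z)=1+z\int_0^Ke^{-zx}(R_t(x)-1)\dd x$. By
Lemma~\ref{lem:cont}, the finite measures $(R_t-1)\dd x$ on $[0,K]$ converge
weakly. This gives the first claim, and the real zeros converge by
monotonicity. Since $\Psi(0)=1$, the functions $1/\Psi_t$ converge uniformly on
a disc around $0$, so their derivatives at $0$ converge.
\end{proof}

Profiles also give error bounds. The Wasserstein distance $d_W$ between two
laws is the infimum of $\EE|Z-Z'|$ over their couplings.

\begin{proposition}\label{prop:rate}
For any distribution of $X$, any $t>0$ and any $0<\alpha<1$, put
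$\Delta(x)=F(tx)/F(t)-x^{-\alpha}$. Then
\[\Bigl|\int_0^1\Delta\Bigr|\le d_W\bigl(Y_t/t,\DM(\alpha)\bigr)
\le\int_0^1|\Delta|.\]
If $\xi(x)=F(x)-cx^{-\alpha}$ is $O(x^{-1-\delta})$ at infinity for some
$c,\delta>0$, the distance is $O(t^{\alpha-1})$. This order is exact when
$\int_0^\infty\xi\ne0$.
\end{proposition}

\begin{proof}
We use a series representation in the manner of \citet{fk}. Take a unit-rate
Poisson process $\Pi$ on $(0,\infty)\times(1,\infty)$ and an independent
exponential variable $V$ with mean $1$. For a profile $(0,R)$ with $R-1$
integrable, let $q(v)$ be the length of the interval $\{x:R(x)>v\}$, and set
\[Z=\sum_{(u,v)\in\Pi,\ u<V}q(v).\]
By Campbell's formula and Fubini's theorem,
\[1/\EE e^{-zZ}=1+\int_1^\infty(1-e^{-zq(v)})\dd v
=1+z\int_0^\infty e^{-zx}(R(x)-1)\dd x.\]
So $Z$ has profile $(0,R)$ and mean $\int(R-1)$. Comparing means gives the
lower bound. Using the same $\Pi$ and $V$ for a second profile $(0,\tilde R)$,
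we get $\EE|Z-\tilde Z|\le\int|q-\tilde q|=\int|R-\tilde R|$, which gives the
upper bound. The last two claims follow from
$\Delta(x)=(\xi(tx)-x^{-\alpha}\xi(t))/F(t)$, since $\xi$ is integrable and
$t\xi(t)\to0$.
\end{proof}

\subsection{Local limit laws}

From now on $X$ is integer-valued and \emph{aperiodic}, meaning that its
support has greatest common divisor $1$. We write $f_n=\PP(X=n)$.

\begin{theorem}\label{thm:local}
Let $X$ be regular, integer-valued and aperiodic.
\begin{itemize}
\item[\rm(a)] The limit $Y$ has a density $g$, and
\[\sum_{n\ge0}\Bigl|\PP(Y_t=n)-\int_{n/\tau}^{(n+1)/\tau}g(x)\dd x\Bigr|\to0.\]
\item[\rm(b)] Assume {\rm(E$_0$)}, or {\rm(D)} with $\alpha>1/2$. Then, for
every $\epsilon>0$,
\begin{equation}\label{llt}
\PP(Y_t=n)\sim\frac1\tau\,g\Bigl(\frac n\tau\Bigr)\,
e^{(a_0-\tau\gamma_t)n/\tau}\qquad
\text{as $t\to\infty$, uniformly for }n\ge\epsilon\tau.
\end{equation}
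\item[\rm(c)] Assume {\rm(D)} with $\alpha\le1/2$. Then \eqref{llt} holds for
every $\epsilon>0$ if and only if
\begin{equation}\label{cd}
\lim_{\delta\to0}\ \limsup_{n\to\infty}\ nF(n)
\sum_{1\le i\le\delta n}\frac{f_{n-i}}{iF(i)^2}=0.
\end{equation}
\end{itemize}
\end{theorem}

In \eqref{llt}, $g$ is the continuous version of the density, and there is no
upper restriction on $n$. The exponential factor tends to $1$ when $n/\tau$
stays bounded. We make no pointwise claim in the lacunary case.

Condition \eqref{cd} is due to \citet[Theorem~1.4]{cd}. Let $u_k(n)$ be the
coefficient of $w^n$ in $(1-\sum_jf_jw^j)^{-k}$. They prove that, under the
assumptions of (c), condition \eqref{cd} is equivalent to the strong renewal
theorem
\begin{equation}\label{srt}
u_1(n)\sim\frac{\sin\pi\alpha}{\pi\,nF(n)}.
\end{equation}
We use their theorem only for the necessity in (c). As they observe, \eqref{cd}
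holds if $f_n=O(F(n)/n)$. It also holds whenever $F(x)\sim cx^{-1/2}$, because
the sum is then $O(F(n-\delta n)-F(n))$. So \eqref{llt} holds for all aperiodic
power tails with exponent at least $1/2$.

We need two known facts about the density $g$ of $\DM(\alpha)$. It is
continuous on $(0,\infty)$, and $e^{a_0x}g(x)$ has a finite positive limit at
infinity \citep{lew}. It is nonincreasing, and equals
$\pi^{-1}\sin(\pi\alpha)x^{\alpha-1}$ on $(0,1]$ \citep[Section~3]{bs}. In
particular, $g$ is positive everywhere on $(0,\infty)$.

The characteristic function of $Y$ is not integrable. We therefore apply
Fourier inversion to a high convolution power of $Y_t$, and then lower the
power one step at a time.

\begin{lemma}\label{lem:fourier}
Under the assumptions of Theorem~\ref{thm:local}, let
$\psi_t(s)=\EE e^{isY_t/\tau}$ and $0<\beta<\alpha$. Then
$|\psi_t(s)|\le C(1+|s|)^{-\beta}$ for $|s|\le\pi\tau$ and large $t$.
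\end{lemma}

\begin{proof}
Put $A(x)=x/m(x)$ and $\varphi(\theta)=\EE e^{i\theta X}$. We claim that, for
$1/\pi\le x\le y$,
\begin{equation}\label{A}
A(x)\le C(x/y)^\beta A(y),\qquad|1-\varphi(1/x)|\ge\frac1{CA(x)},\qquad
F(t)A(\tau)\le1.
\end{equation}
By aperiodicity, $\varphi\ne1$ on $(0,\pi]$, so it is enough to prove the
second inequality for large $x$.

Assume (E$_0$). Integrating $(\log m)'(x)=o(1/x)$ gives the first inequality.
As $\sin u\ge u/2$ on $[0,1]$ and $\EE[X;X<x]=m(x)-xF(x)$, we have
\[\operatorname{Im}\varphi(1/x)\ge\frac{m(x)-xF(x)}{2x}-F(x)\sim\frac1{2A(x)}.\]
Also $\tau\ge t$, so $F(t)A(\tau)=m(t)/m(\tau)\le1$.

In the other two cases, \eqref{potter} gives $xF(x)\le m(x)\le CxF(x)$, and
then the first inequality. It also gives $\lambda>1$ such that
$F(x/\lambda)\ge2F(x)$ for large $x$. Keeping only the event
$x/\lambda\le X<x$, we find
\[\operatorname{Re}\bigl(1-\varphi(1/x)\bigr)\ge\bigl(1-\cos(1/\lambda)\bigr)F(x).\]
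Here $\tau\le t$, so $F(t)A(\tau)\le F(\tau)A(\tau)\le1$. This proves
\eqref{A}.

By \eqref{geom}, $F(t)/\psi_t(s)$ differs from $1-\varphi(s/\tau)$ by at most
$F(t)\le F(t)/|\psi_t(s)|$. For $1\le|s|\le\pi\tau$, we deduce
\[|\psi_t(s)|\le\frac{2F(t)}{|1-\varphi(s/\tau)|}
\le CF(t)A(\tau/|s|)\le C|s|^{-\beta}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $p_{t,k}(n)$ be the probability that $k$ independent copies of $Y_t$ have
sum $n$. The step function $h_{t,k}(x)=\tau\,p_{t,k}(\lfloor\tau x\rfloor)$ is
a probability density on $\mathbb R$.

\medskip\noindent\emph{Step 1: high powers.} Fourier inversion gives
\[\tau\,p_{t,k}(n)=\frac1{2\pi}\int_{-\pi\tau}^{\pi\tau}
\psi_t(s)^ke^{-isn/\tau}\dd s.\]
If $k\alpha>1$, Lemma~\ref{lem:fourier} with $\beta>1/k$ allows dominated
convergence. Hence the sum of $k$ copies of $Y$ has a uniformly continuous
density $h_k$, and $h_{t,k}\to h_k$ uniformly on $\mathbb R$. By Scheff\'e's
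lemma, the convergence also holds in $L^1$.

\medskip\noindent\emph{Step 2: lowering the power.} The generating function of
$p_{t,k}$ is $F(t)^k(1-\sum_{j<t}f_jw^j)^{-k}$. We differentiate it, a
classical device in renewal theory \citep[see, e.g.,][]{cnw}. Comparing
coefficients gives
\begin{equation}\label{descent}
\frac{\lfloor\tau x\rfloor}\tau\,h_{t,k}(x)=k\,(h_{t,k+1}*W_t)(x),\qquad
W_t=\sum_{j<t}\frac{jf_j}{\tau F(t)}\,\delta_{j/\tau}.
\end{equation}
The measure $W_t$ is carried by $[0,K]$ and has Laplace transform $\Psi_t'$. By
Proposition~\ref{prop:mom}, it converges weakly to a finite measure $W$. This
has two consequences.
\begin{itemize}
\item[(i)] If $\phi_t\to\phi$ locally uniformly on $\mathbb R$ and $\phi$ is
continuous, then $\phi_t*W_t$ tends locally uniformly to the continuous
function $\phi*W$. Indeed, the masses of the $W_t$ are bounded, and the
functions $\phi*W_t$ converge pointwise and are locally equicontinuous.
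\item[(ii)] If $\phi_t\to\phi$ in $L^1$, then $\phi_t*W_t\to\phi*W$ in $L^1$.
To see this, approximate $\phi$ in $L^1$ by a continuous function with compact
support, and use (i).
\end{itemize}

\noindent\emph{Step 3: proof of} (a). Suppose that $h_{t,k+1}$ converges in
$L^1$. By \eqref{descent} and (ii), $h_{t,k}$ converges in
$L^1([\epsilon,\infty))$ for every $\epsilon>0$. Moreover,
\[\limsup_t\int_0^\epsilon h_{t,k}\le\limsup_t\PP(Y_t\le\epsilon\tau)
\le\PP(Y\le\epsilon).\]
The right side tends to $\PP(Y=0)=1/\Psi(+\infty)=0$ with $\epsilon$. So
$h_{t,k}$ converges in $L^1$. By descending induction from Step~1, $h_{t,1}$
converges in $L^1$. Its limit must be a density $g$ of $Y$, and (a) follows.

\medskip\noindent\emph{Step 4: convergence on compact sets.} Let (U$_k$) be the
statement that $h_{t,k}$ converges to a continuous function, uniformly on
compact subsets of $(0,\infty)$. If $\alpha>1/2$, then (U$_1$) follows from
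Step~1 with $k=2$, identity \eqref{descent} and (i).

Assume now (D) and \eqref{cd}, so that $\tau=t$. We show that (U$_{k+1}$)
implies (U$_k$) for every $k\ge1$. Together with Step~1, this gives (U$_1$).
For $n<t$ the threshold does not affect the coefficient of $w^n$, so
\begin{equation}\label{small}
p_{t,k}(n)=F(t)^ku_k(n)\qquad(n<t).
\end{equation}
Applying (U$_{k+1}$) with $t=2n$ and $x=1/2$, and using regular variation, we
obtain
\begin{equation}\label{apriori}
u_{k+1}(i-1)\le\frac C{iF(i)^{k+1}}\qquad(i\ge1).
\end{equation}

Fix $0<\epsilon<1<M$, and let $0<\delta<\epsilon/4$. Choose a continuous
function $\chi$ with values in $[0,1]$, equal to $0$ on $(-\infty,\delta/2]$
and to $1$ on $[\delta,\infty)$. By (U$_{k+1}$) and (i),
$(\chi h_{t,k+1})*W_t$ converges uniformly on $[\epsilon,M]$ to a continuous
function. To bound the remainder at $x\in[\epsilon,M]$, put
$N=\lfloor tx\rfloor+1$ and index the atoms of $W_t$ by $j=N-i$. For large $t$,
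only $1\le i\le2\delta t$ contribute. By \eqref{small}, \eqref{apriori} and
$F(t)\le F(i)$,
\[\bigl((1-\chi)h_{t,k+1}\bigr)*W_t\,(x)
\le tF(t)^k\sum_{1\le i\le2\delta t}f_{N-i}\,u_{k+1}(i-1)
\le CtF(t)\sum_{1\le i\le2\delta t}\frac{f_{N-i}}{iF(i)^2}.\]
Here $tF(t)\le CNF(N)$ and $2\delta t\le(2\delta/\epsilon)N$, and the constants
do not depend on $\delta$ or $x$. By \eqref{cd}, the remainder tends to $0$
uniformly on $[\epsilon,M]$ when $t\to\infty$ and then $\delta\to0$. Hence
$h_{t,k+1}*W_t$ converges uniformly on $[\epsilon,M]$ to a continuous function,
and \eqref{descent} gives (U$_k$).

\medskip\noindent\emph{Step 5: the right tail.} Assume (U$_1$), in case (E$_0$)
or (D). Put
\[v_n=\tau e^{\gamma_tn}\,\PP(Y_t=n),\qquad G(x)=e^{a_0x}g(x).\]
The function $G$ is continuous and positive on $(0,\infty)$, with a finite
positive limit $G(\infty)$. Under (E$_0$) it is the constant $1$. Estimate
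\eqref{llt} says that $v_n\sim G(n/\tau)$. By (U$_1$) and
$\tau\gamma_t\to a_0$, this holds uniformly for $n/\tau$ in any compact subset
of $(0,\infty)$.

The generating function of $Y_t$ gives, for $n\ge t$,
\[(1-f_0)\,v_n=\sum_{1\le j<t}f_je^{\gamma_tj}\,v_{n-j}.\]
By \eqref{cramer}, this expresses $v_n$ as a convex combination of the
$v_{n-j}$. Since $t\le K\tau$, induction shows that every $v_n$ with
$n\ge M\tau$ lies between the extreme values of $v$ on the window
$[M\tau,(M+K)\tau]$. Given $\kappa>0$, choose $M$ such that
$|G-G(\infty)|\le\kappa$ on $[M,\infty)$. For large $t$ we have
$|v_n-G(\infty)|\le2\kappa$ on the window, and therefore for all $n\ge M\tau$.
As $\kappa$ is arbitrary, \eqref{llt} follows. This proves (b) and the
sufficiency in (c).

\medskip\noindent\emph{Step 6: necessity in} (c). Take $t=2n$ in \eqref{llt}.
By \eqref{small}, we get $F(2n)u_1(n)\sim g(1/2)/(2n)$. Inserting the value of
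$g(1/2)$ and $F(2n)\sim2^{-\alpha}F(n)$ gives \eqref{srt}. The theorem of
Caravenna and Doney then gives \eqref{cd}.
\end{proof}

\section{Applications}\label{sec:appl}

Let $X$ be the index of the step at which a run fails. A run produces an object
of size $n$ when $X>n$. The algorithm therefore draws $T_n=n+Y_{n+1}$ steps in
total.

\subsection{Prefixes of Motzkin paths}

The algorithm of \citet{barcucci} draws uniform steps in $\{-1,0,1\}$, and
fails when their sum becomes negative. It is known that $T_n/n-1$ tends to
$\DM(1/2)$ \citep{louchard,bs}. We obtain the speed of convergence and the
individual probabilities.

\begin{proposition}
The Wasserstein distance between $T_n/n-1$ and $\DM(1/2)$ is of exact order
$n^{-1/2}$. If $g$ is the density of $\DM(1/2)$, then
$\PP(T_n=n+j)\sim g(j/n)/n$, uniformly for $j/n$ in compact subsets of
$(0,\infty)$. The estimate \eqref{llt} holds for $Y_{n+1}=T_n-n$.
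\end{proposition}

\begin{proof}
Conditioning on the first step shows that $B(w)=\EE w^X$ satisfies
$B=w(1+B+B^2)/3$. Hence
\[B(w)=\frac{3-w-\sqrt{3(1-w)(3+w)}}{2w}.\]
Singularity analysis gives $F(x)=cx^{-1/2}+O(x^{-3/2})$ with $c=\sqrt{3/\pi}$.
As $z\to0$,
\[\int_0^\infty e^{-zx}F(x)\dd x=\frac{1-B(e^{-z})}z=\sqrt{3/z}-\frac32+o(1).\]
Therefore $\int_0^\infty(F(x)-cx^{-1/2})\dd x=-3/2\ne0$, and
Proposition~\ref{prop:rate} applies. Dividing by $n$ instead of $n+1$ changes
the distance by $O(1/n)$. The local estimates follow from
Theorem~\ref{thm:local}(c), since $f_1>0$ and $F(x)\sim cx^{-1/2}$.
\end{proof}

\subsection{Rejection at geometric checkpoints}

When testing the constraint is expensive, one may test it only at the times
$1,b,b^2,\dots$, for an integer $b\ge2$. A failed run then continues until the
next test. This variant leads to the lacunary laws.

\begin{proposition}
Assume that $X$ satisfies {\rm(D)}. Let $T'_n$ be the number of steps drawn by
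this variant for a target size $n=b^k$. As $k\to\infty$, the variable
$T'_n/n-1$ tends to $\LL(b^\alpha,b)$, in distribution and with all its
moments.
\end{proposition}

For $\alpha=1/2$ and $b=2$, expanding \eqref{lac} gives
\[\EE(T'_n)\sim(1+\sqrt2)\,n,\qquad
\mathbb V(T'_n)\sim\frac{10+6\sqrt2}7\,n^2.\]
When every step is tested, the corresponding values are $2n$ and $4n^2/3$.

\begin{proof}
A failure is detected at time $X'=\min\{b^j:j\ge0,\ b^j\ge X\}$. This variable
is carried by the powers of $b$, and $\PP(X'\ge b^{j+1})=\PP(X>b^j)$. So it
satisfies (L) with $x_j=b^j$ and $r=b^\alpha$. A run succeeds exactly when
$X'\ge bn$. Thus $T'_n-n$ is the threshold sum of $X'$ at $t=bn$, for which
$\tau=n$. Theorem~\ref{thm:main} and Proposition~\ref{prop:mom} conclude.
\end{proof}

\subsection{Constrained random walks}

For large classes of walks in cones, the survival probability is equivalent to
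$cn^{-a}$ for some $a>0$ \citep{dw}. If the walk can leave the cone at its
first step, then $X$ is aperiodic. Theorem~\ref{thm:local} then gives
convergence in total variation for every $a$, and the estimate \eqref{llt} for
every $a\ge1/2$. No local information on the exit time is needed. This applies
to the Gessel and Kreweras walks considered by \citet{bs}, whose exponents are
$2/3$ and $3/4$.

The converse part of Theorem~\ref{thm:main} also has a natural example. For the
simple random walk on $\mathbb Z^2$ that must not return to the origin, the
survival probability is equivalent to $\pi/\log n$ \citep{de}. It is slowly
varying, so $\EE Y_t=m(t)/F(t)-t=o(t)$, and the algorithm draws $n+o(n)$ steps
on average. Yet no centering and scaling of $T_n$ has a nondegenerate limit
law.

\end{document}
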